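\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand\TT{\mathbb{T}}
\newcommand\DD{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title[Off-diagonal kernel estimates and capacity]{Off-diagonal kernel estimates and capacity in Dirichlet type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a finite positive measure on the closed unit disc and let $k^\mu$ be the reproducing kernel of the Dirichlet type space $\cD(\mu)$. The size of $k^\mu$ on the diagonal is known. We determine the size of $|k^\mu(z,w)|$ at every pair of points. We then do the same for $2\re k^\mu(z,w)-1$, the Green function of the associated Beurling--Deny space, which obeys a different law. Both estimates are two-sided, have absolute constants, and require no regularity of $\mu$. They therefore cover all harmonic and superharmonic weights. As a consequence, we estimate the $\mu$-capacity of every closed subset of the circle by an explicit energy, and obtain a necessary and sufficient condition for polarity.
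\end{abstract}
\maketitle

\section{Introduction}

Let $H^2$ be the Hardy space of the unit disc $\DD$ and let $m$ be the normalized arc measure on $\TT=\partial\DD$. The {\it local Dirichlet integral} of $f\in H^2$ at $\lambda\in\overline\DD$ is
$$\cD_\lambda(f)=\int_\TT\frac{|f(x)-f(\lambda)|^2}{|x-\lambda|^2}\,dm(x).$$
For $\lambda\in\TT$, $f(\lambda)$ is the radial limit, and $\cD_\lambda(f)=\infty$ if there is none. Let $\mu$ be a finite positive measure on $\overline\DD$, of total mass $|\mu|$. The {\it Dirichlet type space} $\cD(\mu)$ consists of those $f\in H^2$ for which
$$\|f\|_\mu^2:=\|f\|_{H^2}^2+\int_{\overline\DD}\cD_\lambda(f)\,d\mu(\lambda)<\infty .$$
Measures on $\TT$ give Richter's spaces \cite{Ri}, whose weight is the Poisson integral $P[\mu]$. General measures give all the Dirichlet spaces with superharmonic weights, introduced by Aleman \cite{Al}; see also \cite{EKKMR}.

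\subsection{Reproducing kernels}
Let $k^\mu$ be the reproducing kernel of $\cD(\mu)$. For $\mu$ on $\TT$, El-Fallah, Elmadani and Kellay \cite[Theorem 1]{EEK} proved that
\begin{equation}\label{known}
k^\mu(z,z)\asymp1+\int_0^{|z|}\frac{dr}{(1-r)P[\mu](rz/|z|)+(1-r)^2}.
\end{equation}
Bahajji-El Idrissi, El-Fallah, Elmadani and Hanine \cite{BEEH} recently extended this to superharmonic weights. Off the diagonal, Shimorin showed that $2\re k^\mu-1\ge0$ \cite{S1} and that $k^\mu$ is a complete Nevanlinna--Pick kernel \cite{S2}. The positivity is extended to a larger class of weights in \cite{BEHJL}, and pointwise upper bounds for radial weights are found in \cite{PRWW}. To our knowledge, no two-sided off-diagonal estimate was known for general $\mu$.

For $z\in\overline\DD$ and $t>0$ put
$$F(z,t)=t^2+\int_{\overline\DD}\min\Big(1,\frac{t^2}{|1-z\bar\lambda|^2}\Big)d\mu(\lambda).$$

\begin{theor}\label{thmod}
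Let $\mu$ be a finite positive measure on $\overline\DD$. For all $z,w\in\DD$,
$$|k^\mu(z,w)|\asymp1+\int_{|1-z\bar w|}^\infty\frac{dt}{F(z,t)},$$
with absolute constants.
\end{theor}

When $\mu$ lives on $\TT$, this says that $|k^\mu(z,w)|$ is given by the right side of \eqref{known} with the upper limit $|z|$ replaced by $\max(0,1-|1-z\bar w|)$. The formula has the same shape as the Fabes--Jerison--Kenig estimate \cite{FJK} for Green functions of degenerate elliptic equations.

For potential theory the relevant kernel is not $|k^\mu|$. Let $\cD^h(\mu)$ be the space of harmonic functions $f+\bar g$, with $f,g\in\cD(\mu)$ and $g(0)=0$, normed by $\|f+\bar g\|_\mu^2=\|f\|_\mu^2+\|g\|_\mu^2$. We identify its elements with their boundary values. It is a Dirichlet space in the sense of Beurling and Deny (see \cite{EEK,BEHJL}), and its reproducing kernel, or {\it Green function}, is
$$G^\mu(z,w)=2\re k^\mu(z,w)-1 .$$
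This can be much smaller than $|k^\mu|$. To describe it, set
$$\Phi(z,w)=F(z,|1-z\bar w|),\qquad \theta(z,t)=\frac{\mu(\{\lambda:|1-z\bar\lambda|\le t\})}{F(z,t)}\in[0,1].$$
Let $z_t$ be the point of the segment $[0,z]$ of modulus $\min(|z|,\max(0,1-t))$. Define a measure $\sigma$ on $\DD$ by
$$\int g\,d\sigma=\int_{\overline\DD}\Big((1-|\lambda|)g(\lambda)+\int_0^1g(\lambda_t)\,\theta(\lambda,t)^2dt\Big)d\mu(\lambda).$$
For $\mu$ on $\TT$ this is simply $d\sigma(r\zeta)=\theta(\zeta,1-r)^2\,dr\,d\mu(\zeta)$.

\begin{theor}\label{thgreen}
Let $\mu$ be a finite positive measure on $\overline\DD$. For all $z,w\in\DD$,
$$G^\mu(z,w)\asymp\Big(\frac{|\mu|}{1+|\mu|}\Big)^2+\frac{1-|zw|}{\Phi(z,w)}+\int_\DD\frac{d\sigma(\xi)}{\Phi(z,\xi)\Phi(w,\xi)},$$
with absolute constants.
\end{theor}

Replacing the first term by $1$ gives the size of $\re k^\mu(z,w)$.

Estimate \eqref{known} is insensitive to an equivalent renorming of $\cD(\mu)$. Off-diagonal values are not, so test functions alone cannot prove these theorems. For Theorem \ref{thmod} we combine the Pick property with the fact that multiplication by a Blaschke factor increases the norm. For Theorem \ref{thgreen} we use an exact equation satisfied by the kernel, together with a weak Harnack inequality. Two devices are borrowed from potential theory: the ground state representation of a nonlocal energy (see \cite{FS}), and the iteration of quasi-metric kernels (see \cite{FNV}).

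\subsection{Capacity}
The capacity $c_\mu(E)$ of a set $E\subset\TT$ is the infimum of $\|u\|_\mu^2$ over the nonnegative $u\in\cD^h(\mu)$ with $u\ge1$ a.e.\ on a neighbourhood of $E$. A closed set of capacity zero is called {\it $\mu$-polar}. In \cite{EEK} the capacity of arcs is estimated and a sufficient condition for polarity is given. A description of capacity through abstract reproducing kernels appears in \cite{BEHJL}. Theorem \ref{thgreen} gives an explicit answer for all closed sets. For a probability measure $\nu$ on $\TT$, let
$$\cI_\mu(\nu)=1+\sup_{0<t\le1}\iint\frac{t\,d\nu(\zeta)d\nu(\zeta')}{F(\zeta,t+|\zeta-\zeta'|)}+\int_\DD\Big(\int\frac{d\nu(\zeta)}{\Phi(\zeta,\xi)}\Big)^2d\sigma(\xi).$$

\begin{theor}\label{thcap}
Let $E\subset\TT$ be closed and nonempty. Then
$$\frac1{c_\mu(E)}\asymp\inf\{\cI_\mu(\nu):\nu\text{ a probability measure on }E\},$$
with absolute constants. In particular, $E$ is $\mu$-polar if and only if $\cI_\mu(\nu)=\infty$ for all such $\nu$.
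\end{theor}

Section 2 collects norm formulas and elementary estimates. Section 3 treats the diagonal. Theorems \ref{thmod}, \ref{thgreen} and \ref{thcap} are proved in Sections 4, 5 and 6.

Our notation is as follows.
\begin{itemize}
\item $A\lesssim B$ means $A\le CB$ with $C$ absolute, and $A\asymp B$ means $A\lesssim B\lesssim A$.
\item $k=k^\mu$, $G=G^\mu$, $k_w=k(\cdot,w)$, $G_w=G(\cdot,w)$ and $\kappa=(|\mu|/(1+|\mu|))^2$.
\item $\delta(z)=1-|z|$, $d(z,w)=|1-z\bar w|$ and $B(z,t)=\{\lambda\in\overline\DD:d(z,\lambda)\le t\}$.
\item $S_a(z)=1/(1-\bar az)$, $P_a(z)=(1-|a|^2)/d(a,z)^2$ and $\varphi_a(z)=(a-z)/(1-\bar az)$.
\end{itemize}

\section{Preliminaries}

\subsection{Norm formulas}
We use the following facts, for which see \cite[Sections 2 and 4]{EKKMR}. First, $\cD_\lambda(f)=\int_\DD|f'|^2U_\lambda\,dA$, where $dA$ is normalized area measure, $U_\lambda=(1-|\lambda|^2)^{-1}\log|\varphi_\lambda|^{-2}$ for $\lambda\in\DD$, and $U_\lambda(z)=P_z(\lambda)$ for $\lambda\in\TT$. Second, the dilations $f\mapsto f(r\,\cdot)$ are contractions of $\cD(\mu)$, and polynomials are dense.

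\begin{lem}\label{reduction}
It suffices to prove Theorems \ref{thmod} and \ref{thgreen} for $\mu$ with compact support in $\DD$.
\end{lem}

\begin{proof}
Let $\mu_r$ be the image of $\mu$ under $\lambda\mapsto r\lambda$, and let $r\to1^-$. Since $U_{r\lambda}\to U_\lambda$, Fatou's lemma gives $\|f\|_\mu\le\liminf\|f_n\|_{\mu_{r_n}}$ whenever $r_n\to1$ and $f_n\to f$ locally uniformly. Also $\|q\|_{\mu_r}\to\|q\|_\mu$ for every polynomial $q$. By normal families and the density of polynomials, the norm of a functional $f\mapsto\sum_1^Nc_jf(a_j)$ on $\cD(\mu_r)$ tends to its norm on $\cD(\mu)$. By polarization, $k^{\mu_r}\to k^\mu$ pointwise.

The right sides of the theorems converge too, by dominated convergence. Indeed, $F(z,t)\ge t^2$ and $\Phi(z,\xi)\ge\delta(z)^2$. Moreover, for each $\lambda$, the value $\theta(r\lambda,t)$ computed for $\mu_r$ tends to $\theta(\lambda,t)$ for all but countably many $t$.
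\end{proof}

{\it Until the end of Section 5, $\mu$ has compact support in $\DD$.} Then $\cD(\mu)=H^2$ and $\cD^h(\mu)=L^2(\TT)$, with equivalent norms. Functions on $\TT$ are extended harmonically to $\DD$. For $u\in L^2(\TT)$ we have
\begin{equation}\label{variance}
\|u\|_\mu^2=\int_\TT|u|^2dm+\int\frac{P[|u|^2](\lambda)-|u(\lambda)|^2}{1-|\lambda|^2}\,d\mu(\lambda)=\int_\TT(Lu)\,\bar u\,dm,
\end{equation}
where
$$Lu(x)=u(x)+\int\frac{u(x)-u(\lambda)}{|x-\lambda|^2}\,d\mu(\lambda),\qquad x\in\TT .$$
The reproducing property of $G$ therefore reads
\begin{equation}\label{LG}
LG_w=P_w .
\end{equation}
Solving this equation for $G_w(x)$, and using $G\ge0$, we see that $G_w$ is continuous and strictly positive on $\overline\DD$. Note also that $k_0=G_0=1$.

Put
$$V(z,t)=1+\int\frac{d\mu(\lambda)}{\max(t,d(z,\lambda))^2},\qquad V(z)=V(z,0),\qquad K(z,t)=1+\int_t^\infty\frac{dr}{F(z,r)},$$
so that $F(z,t)=t^2V(z,t)$. Since $(S_a(x)-S_a(\lambda))/(x-\lambda)=\bar aS_a(\lambda)S_a(x)$, we have
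\begin{equation}\label{szego}
\langle f,S_a\rangle_\mu=f(a)+\int\frac a{1-a\bar\lambda}\,\frac{f(a)-f(\lambda)}{a-\lambda}\,d\mu(\lambda),\qquad f\in H^2 .
\end{equation}
Taking $f=S_b$ and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{gram}
|\langle S_b,S_a\rangle_\mu|\le\frac{\sqrt{V(a)V(b)}}{d(a,b)} .
\end{equation}

\subsection{Regularization lemma}
On $\overline\DD$ the function $d$ satisfies the triangle inequality, and $\max(\delta(z),|z-w|)\le d(z,w)\le2$. Since $|z-z_t|\le t$ and $\delta(z_t)\ge\min(t,1)$,
\begin{equation}\label{lift}
d(z_t,\lambda)\asymp t+d(z,\lambda),\quad \delta(z_t)\asymp t+\delta(z),\quad V(z_t)\asymp V(z,t)\qquad(0\le t\le4).
\end{equation}
We use \eqref{lift} and part (1) of the next lemma without further mention.

\begin{lem}\label{reg}
Let $z\in\DD$ and $0<a\le b$. Write $V,F,K,\theta$ for the functions of $t$ at the point $z$.
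\begin{enumerate}
\item $V$ is nonincreasing and $F$ is nondecreasing. If $d(z,z')\lesssim t\asymp t'$, then $F(z,t)\asymp F(z',t')$ and $K(z,t)\asymp K(z',t')$. If $d(z,z')\le t$, then $\theta(z,t)\lesssim\theta(z',2t)$.
\item $a/F(a)\lesssim K(a)$ and $aK(a)\lesssim bK(b)$.
\item $\displaystyle\log\frac{V(a)}{V(b)}=2\int_a^b\theta\,\frac{dt}t$ \ and \ $\displaystyle\int_a^b\frac{dt}F=\frac a{F(a)}-\frac b{F(b)}+2\int_a^b\frac\theta F\,dt$.
\item $\displaystyle\Big(\int_a^b\theta\,\frac{dt}t\Big)^3\le4\min\Big(\frac1a\int_a^b\theta^3dt,\ b\int_a^b\theta^3\frac{dt}{t^2}\Big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the triangle inequality. For (2), note that $F\le4F(a)$ on $[a,2a]$, and that $K(a)-K(b)\le1/(aV(b))=(b/a)\,b/F(b)$. For (3), note that $tV'=-2\theta V$ a.e., whence $(t/F)'=(2\theta-1)/F$. Part (4) is H\"older's inequality.
\end{proof}

\subsection{The Pick property}
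By Shimorin's theorem \cite{S2}, there is a map $\beta$ from $\DD$ into the open unit ball of a Hilbert space such that $1/k(z,w)=1-\langle\beta(z),\beta(w)\rangle$. Put
$$\rho(z,w)=1-|\langle\beta(z),\beta(w)\rangle| .$$

\begin{lem}\label{pick}
For all $z,w,\xi\in\DD$ the following hold.
\begin{enumerate}
\item $1/(2k(z,z))\le\rho(z,w)\le1/|k(z,w)|$. In particular $|k(z,w)|\le2k(z,z)$.
\item $G(z,w)\asymp|k(z,w)|^2\rho(z,w)$. In particular $G(z,w)\gtrsim|k(z,w)|^2/k(z,z)$.
\item $|k|^{-1/2}$ satisfies the triangle inequality, and $\rho(z,w)\le2\rho(z,\xi)+2\rho(\xi,w)$.
\item $\displaystyle\Big|\frac1{k(z,w)}-\frac1{k(\xi,w)}\Big|\le\frac4{|k(z,\xi)|}+\rho(z,w)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from $\rho(z,w)\ge1-\|\beta(z)\|$, and (2) from $G=|k|^2(1-|1-1/k|^2)$. The first claim of (3) is \cite[Proposition 5.1.2]{Ru}. For the second, multiply $\beta(z)$ and $\beta(w)$ by unimodular constants so that their inner products with $\beta(\xi)$ are nonnegative, and use
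\begin{equation}\label{polar}
2(1-\re\langle x,y\rangle)=\|x-y\|^2+(1-\|x\|^2)+(1-\|y\|^2).
\end{equation}

For (4), let $x=\beta(z)$, $v=\beta(\xi)$, and let $y$ be a unimodular multiple of $\beta(w)$ with $\langle x,y\rangle\ge0$. The left side equals
$$|\langle x-v,y\rangle|\le|\langle x-v,x\rangle|+\tfrac12\|x-v\|^2+\tfrac12\|x-y\|^2 .$$
By (1) and \eqref{polar}, these three terms are at most $3/|k(z,\xi)|$, $1/|k(z,\xi)|$ and $\rho(z,w)$.
\end{proof}

The function $2k_w-1$ has positive real part $G_w$. By the Schwarz--Pick lemma, $|k_w|$ takes comparable values at points a bounded hyperbolic distance apart. The same is true of $G_w$, and $|k_w'(a)|\lesssim G_w(a)/\delta(a)$.

\section{Norm estimate of test functions}

Part (2) below is the diagonal estimate of \cite{EEK,BEEH}. We also need the increment bound (1), so we give a short proof of both.

\begin{prop}\label{diag}
Let $z\in\DD$.
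\begin{enumerate}
\item If $\delta(z)\le a\le b\le1$, then $\displaystyle\|k_{z_a}-k_{z_b}\|_\mu^2\lesssim\int_a^b\frac{dt}{F(z,t)}$.
\item $k(z,z)\asymp K(z,\delta(z))$. Consequently $k(z_t,z_t)\asymp K(z,t)$ for $\delta(z)\le t\le4$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $z\ne0$. Hilbert's inequality, applied to Taylor coefficients, gives
$$\int_{\delta(z)}^1\big(|g(z_t)|^2+t^2|g'(z_t)|^2\big)dt\lesssim\|g\|_{H^2}^2,\qquad g\in H^2 .$$
Given $f\in H^2$ and $\lambda\in\DD$, write $f=f(\lambda)+(\cdot-\lambda)g$, so that $\|g\|_{H^2}^2=\cD_\lambda(f)$. Since $|z_t-\lambda|\le t+d(z,\lambda)$,
$$\frac{t^2|f'(z_t)|^2}{\max(t,d(z,\lambda))^2}\le2|g(z_t)|^2+8t^2|g'(z_t)|^2 .$$
Integrating in $t$ and $\lambda$, we get $\int_{\delta(z)}^1|f'(z_t)|^2F(z,t)\,dt\lesssim\|f\|_\mu^2$. The Cauchy--Schwarz inequality now gives (1). Taking $a=\delta(z)$ and $b=1$ gives the upper bound in (2).

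For the lower bound, let $A=\int_{\delta(z)}^1dt/F(z,t)$ and
$$f=\int_{\delta(z)}^1\frac{t\,S_{z_t}}{F(z,t)}\,dt .$$
Since $S_{z_t}(z)\ge1/(2t)$, we have $f(z)\ge A/2$. By \eqref{gram} and the integral form of Hilbert's inequality,
$$\|f\|_\mu^2\lesssim\int_{\delta(z)}^1\int_{\delta(z)}^1\frac{dt\,dr}{(t+r)\sqrt{F(z,t)F(z,r)}}\le\pi A .$$
Thus $k(z,z)\gtrsim A$. Finally, $k(z,z)\ge1$ and $K(z,\delta(z))\le2+A$.
\end{proof}

\section{Kernel estimate}

We prove Theorem \ref{thmod}. Fix $z,w\in\DD$ and put $s=d(z,w)$ and $a=z_s$. Then
$$\delta(a)\asymp d(a,z)\asymp d(a,w)\asymp s,\qquad k(a,a)\asymp K(z,s).$$
We must show that $|k(z,w)|\asymp K(z,s)$.

\subsection{Proof of the upper estimate}
By \eqref{variance}, $\|\varphi_af\|_\mu\ge\|f\|_\mu$ for all $f\in H^2$. The subspace $\varphi_aH^2$ of $\cD(\mu)$ has kernel $k(z,w)-k(z,a)k(a,w)/k(a,a)$. With the smaller norm $\varphi_af\mapsto\|f\|_\mu$ it has kernel $\varphi_a(z)\overline{\varphi_a(w)}k(z,w)$. A smaller norm has a larger kernel, so
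$$N(z,w)=\frac{k(z,a)k(a,w)}{k(a,a)}-\big(1-\varphi_a(z)\overline{\varphi_a(w)}\big)k(z,w)$$
is positive semidefinite. By Lemma \ref{pick}(1), $N(\xi,\xi)\le4k(a,a)$ for every $\xi$. Hence $|N(z,w)|\le4k(a,a)$ and
$$\big|1-\varphi_a(z)\overline{\varphi_a(w)}\big|\,|k(z,w)|\le8k(a,a).$$
The first factor equals $(1-|a|^2)s/(d(a,z)d(a,w))\asymp1$. Thus $|k(z,w)|\lesssim K(z,s)$.

\subsection{Proof of the lower estimate}
We first show that
\begin{equation}\label{radial}
|k(z,z_s)|\gtrsim K(z,s).
\end{equation}
If $s\ge1$, then $z_s=0$ and both sides are comparable to $1$. Otherwise, let $\eta>0$ be a small absolute constant and put $t_0=s$. Let $t_{j+1}$ be the least $t\in[\delta(z),t_j]$ with $K(z,t)\le(1+\eta)K(z,t_j)$. After finitely many steps we reach $t_n=\delta(z)$, and $K(z,t_j)=(1+\eta)^jK(z,s)$ for $j<n$.

Put $a_j=z_{t_j}$. By Proposition \ref{diag}, for $\eta$ small enough,
$$\|k_{a_j}-k_{a_{j+1}}\|_\mu^2\le C\eta K(z,t_j)\le\tfrac14k(a_j,a_j).$$
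Hence $|k(a_j,a_{j+1})|\ge k(a_j,a_j)/2$. By Lemma \ref{pick}(3),
$$|k(z,z_s)|^{-1/2}\le\sum_{j<n}|k(a_j,a_{j+1})|^{-1/2}\lesssim K(z,s)^{-1/2}\sum_{j\ge0}(1+\eta)^{-j/2}.$$
This proves \eqref{radial}.

The points $z_s$ and $w_s$ are a bounded hyperbolic distance apart. So \eqref{radial}, applied to $w$, gives $|k(w,z_s)|\asymp|k(w,w_s)|\gtrsim K(z,s)$. One more use of Lemma \ref{pick}(3) yields $|k(z,w)|\gtrsim K(z,s)$. \qed

\section{Estimate of the Green function}

We prove Theorem \ref{thgreen}. Fix $z,w\in\DD$, put $s=d(z,w)$, and let $\cR$ denote the right side of the theorem. Define
$$J=\int\Big(\frac{\delta(\lambda)}{F(z,d(z,\lambda))F(w,d(w,\lambda))}+\int_0^\infty\frac{\theta(\lambda,t)^2\,dt}{F(z,t+d(z,\lambda))F(w,t+d(w,\lambda))}\Big)d\mu(\lambda)$$
and, for $\eta\in\{z,w\}$,
$$\Gamma(\eta)=\int_0^\infty\frac{\theta(\eta,t)^3}{F(\eta,\max(t,s))}\,dt .$$
For $t\ge1$ we have $F(\cdot,t)\asymp t^2+|\mu|$ and $\theta(\cdot,t)\lesssim|\mu|/(t^2+|\mu|)$. So the range $t\ge1$ contributes $O(\kappa)$ to $J$, and also to $\Gamma$. By \eqref{lift},
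\begin{equation}\label{RJ}
\cR\asymp\kappa+\frac{\delta(z)+\delta(w)}{F(z,s)}+J .
\end{equation}
If $d(z,\lambda)\le t$, then $\theta(\lambda,2t)\gtrsim\theta(z,t)$ and $F(w,2t+d(w,\lambda))\lesssim F(z,\max(t,s))$. Keeping only these pairs $(\lambda,2t)$ in $J$, we find $J\gtrsim\Gamma(z)$. By symmetry,
\begin{equation}\label{Gamma}
\Gamma(z)+\Gamma(w)\lesssim\cR .
\end{equation}

\subsection{Proof of the upper estimate}
We begin with two lemmas.

\begin{lem}\label{carleson}
If $0\le t\le4$ and $t\lesssim d(\xi,b)$, then $G(\xi,b)\lesssim G(\xi_t,b)$.
\end{lem}

\begin{proof}
Theorem \ref{thmod} gives $|k(\xi,b)|\asymp|k(\xi_t,b)|$ and $|k(\xi,\xi_t)|\asymp k(\xi_t,\xi_t)$. By Lemma \ref{pick}(1), $\rho(\xi,\xi_t)\lesssim1/k(\xi_t,\xi_t)\le2\rho(\xi_t,b)$. Now apply parts (3) and (2) of that lemma.
\end{proof}

\begin{lem}\label{equation}
For $a,b\in\DD$,
$$V(a)G(a,b)=\frac{1-|ab|^2}{d(a,b)^2}+\int\frac{G(\lambda,b)-2\re e(\lambda)}{d(a,\lambda)^2}\,d\mu(\lambda),$$
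where
$$|e(\lambda)|\lesssim G(a,b)\,\frac{|k(\lambda,b)|}{|k(a,b)|}.$$
\end{lem}

\begin{proof}
Let $f=k_b$ and $e(\lambda)=\lambda(1-|a|^2)(f(a)-f(\lambda))/(a-\lambda)$. Since
$$\frac a{1-a\bar\lambda}=\frac{(a-\lambda)+\lambda(1-|a|^2)}{d(a,\lambda)^2},$$
formula \eqref{szego} becomes
$$\frac1{1-a\bar b}=f(a)+\int\frac{f(a)-f(\lambda)+e(\lambda)}{d(a,\lambda)^2}\,d\mu(\lambda).$$
Taking twice the real part and subtracting $1$ gives the identity.

If $|a-\lambda|\le\delta(a)/2$, the bound on $e$ follows from the Schwarz--Pick estimates at the end of Section 2. Otherwise $d(a,\lambda)\le5|a-\lambda|$, and Lemma \ref{pick}(4) gives
$$|e(\lambda)|\lesssim|f(a)f(\lambda)|\,\frac{\delta(a)}{d(a,\lambda)}\Big(\frac1{|k(a,\lambda)|}+\rho(a,b)\Big).$$
By Theorem \ref{thmod} and Lemma \ref{reg}(2), $d(a,\lambda)|k(a,\lambda)|\gtrsim\delta(a)k(a,a)$. Lemma \ref{pick}(1) then gives $|e(\lambda)|\lesssim|f(a)f(\lambda)|\rho(a,b)$. By Lemma \ref{pick}(2), this is the claim.
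\end{proof}

We now prove $G(z,w)\lesssim\cR$. The idea is to separate a small part $\mu_1$ of $\mu$ near $w$, and to push points into the region where $\mu_1$ acts as a perturbation. Let $\Lambda=V(w,s)$. Let $\eps\le1/10$ be an absolute constant, to be fixed in Step 3. The implied constants in Steps 2 and 3 do not depend on $\eps$.

\medskip\noindent{\bf Step 1: the outer scale.} Let
$$R=\sup\Big\{r>0:\int_{d(w,\lambda)<r}\frac{d\mu(\lambda)}{\max(s,d(w,\lambda))^2}\le\eps\Lambda\Big\}.$$
Either $R\le2$ or $R=\infty$. Let $\mu_1$ be the restriction of $\mu$ to $\{d(w,\lambda)<R\}$, and let $\mu_2=\mu-\mu_1$. Put $R'=\max(R,s)$. Set $K^*=K(w,R')$ if $R<\infty$, and $K^*=0$ if $R=\infty$. We claim that
\begin{equation}\label{Kstar}
K^*\lesssim\cR .
\end{equation}
Suppose $R<\infty$, and evaluate $V,F,\theta$ at $w$. By the maximality of $R$,
$$\eps\Lambda\le\int_{B(w,R')}\frac{d\mu(\lambda)}{\max(s,d(w,\lambda))^2}\lesssim\int_s^{2R'}\frac{\mu(B(w,t))}{t^3}\,dt\le\Lambda\int_s^{2R'}\theta\,\frac{dt}t .$$
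Lemma \ref{reg}(4) gives $1/(\Lambda R')\lesssim\Gamma(w)$. Since $V(R')\ge(1-\eps)\Lambda$, it follows that $R'/F(R')\lesssim\Gamma(w)$. Next, Lemma \ref{reg}(3) and the inequality $2\theta\le\frac12+32\theta^3$ give
$$\int_{R'}^\infty\frac{dt}F\le\frac{2R'}{F(R')}+64\,\Gamma(w).$$
Finally, $1\lesssim\kappa+\int_2^3dt/F$. So \eqref{Kstar} follows from \eqref{Gamma}.

If $R\le100s$, Theorem \ref{thmod} gives $G(z,w)\lesssim K(w,s)\lesssim K^*$, and we are done. Assume from now on that $R>100s$. Call $\xi\in\DD$ {\it central} if $d(\xi,w)\le R/10$. The points $z$ and $w$ are central. By the definition of $R$,
\begin{equation}\label{far}
1+\int\frac{d\mu_2(\lambda)}{d(w,\lambda)^2}\asymp\Lambda .
\end{equation}

\medskip\noindent{\bf Step 2: lifting.} For $\xi\in\DD$ put
$$W(\xi,t)=\int\frac{d\mu_1(\lambda)}{(t+d(\xi,\lambda))^2},\qquad\ell(\xi)=\min\{t\ge\delta(\xi):W(\xi,t)\le2\eps\Lambda\},\qquad\xi^*=\xi_{\ell(\xi)} .$$
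The triangle inequality gives $\ell(\xi)\le\ell(\eta)+d(\xi,\eta)$. Since $W(w,s)\le\eps\Lambda$, we have $\ell(w)\le s$. With $r(\xi)=s+d(\xi,w)$, we also have
\begin{equation}\label{rxi}
\ell(\xi)\le r(\xi)\le4,\qquad W(\xi,r(\xi))\le\eps\Lambda .
\end{equation}
The function $d^*(\xi,\eta)=d(\xi,\eta)+\ell(\xi)+\ell(\eta)$ satisfies the triangle inequality, and
$$d^*(\xi,\eta)\asymp d(\xi^*,\eta)\asymp d(\xi^*,\eta^*).$$
Define
$$\cT g(\xi)=\frac1\Lambda\int\frac{g(\lambda)}{d^*(\xi,\lambda)^2}\,d\mu_1(\lambda).$$
Then $\cT1\le2\eps$. Since $d^*(\xi,\lambda)^2\le2d^*(\xi,\eta)^2+2d^*(\eta,\lambda)^2$, it follows that
\begin{equation}\label{3G}
\frac1\Lambda\int\frac{d\mu_1(\eta)}{d^*(\xi,\eta)^2d^*(\eta,\lambda)^2}\le\frac{8\eps}{d^*(\xi,\lambda)^2}.
\end{equation}
In particular, $\cT^2g\le8\eps\,\cT g$ for $g\ge0$.

\medskip\noindent{\bf Step 3: an integral inequality.} Put $b=w^*$ and $U(\xi)=G(\xi^*,b)$. This is a bounded function. By Lemma \ref{carleson}, $G(\xi,b)\lesssim U(\xi)$ for all $\xi$, and $G(z,w)\lesssim G(z,b)\lesssim U(z)$. We claim that, for $\eps$ small,
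\begin{equation}\label{integral}
U\le C(g+\cT U),\qquad\text{where}\quad g(\xi)=K^*+\frac{\ell(\xi)+\ell(w)}{\Lambda\,d^*(\xi,w)^2}.
\end{equation}
If $\xi$ is not central, Theorem \ref{thmod} gives $U(\xi)\lesssim K^*$.

Let $\xi$ be central, and apply Lemma \ref{equation} with $a=\xi^*$. If $d(w,\lambda)\ge R$, then $d(a,\lambda)\asymp d(w,\lambda)$, and
$$G(\lambda,b)+|e(\lambda)|\lesssim|k(\lambda,b)|\lesssim K^*.$$
By \eqref{far}, $V(a)\gtrsim\Lambda$, and $\mu_2$ contributes $O(\Lambda K^*)$ to the integral. To treat $\mu_1$, note that Theorem \ref{thmod} and Lemma \ref{reg}(2) give
$$\frac{|k(\lambda,b)|}{|k(a,b)|}\lesssim1+\frac{d(a,b)}{d(b,\lambda)}\le2+\frac{d(a,\lambda)}{d(b,\lambda)} .$$
Therefore
$$\int\frac{|e(\lambda)|}{d(a,\lambda)^2}\,d\mu_1(\lambda)\lesssim U(\xi)\int\Big(\frac1{d(a,\lambda)^2}+\frac1{d(b,\lambda)^2}\Big)d\mu_1(\lambda)\lesssim\eps\Lambda U(\xi).$$
Altogether, $U(\xi)\lesssim g(\xi)+\cT U(\xi)+\eps U(\xi)$. This proves \eqref{integral}.

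Applying $\cT$ to \eqref{integral} gives $\cT U\le C\cT g+8C\eps\,\cT U$. We now fix $\eps$ so small that also $8C\eps\le1/2$. Then $U\lesssim g+\cT g$, and by \eqref{3G},
\begin{equation}\label{three}
G(z,w)\lesssim K^*+\frac{\ell(z)+\ell(w)}{\Lambda s^2}+\frac1{\Lambda^2}\int\frac{\ell(\lambda)\,d\mu_1(\lambda)}{d^*(z,\lambda)^2d^*(w,\lambda)^2}.
\end{equation}

\medskip\noindent{\bf Step 4: comparison with $\cR$.} Let $\xi$ be central. By \eqref{far} and the definition of $\ell$,
\begin{equation}\label{Vbound}
V(\xi,t)\lesssim\Lambda\qquad(t\ge\ell(\xi)).
\end{equation}
We claim that
\begin{equation}\label{ell}
\ell(\xi)\lesssim\delta(\xi)+\int_0^{10r(\xi)}\theta(\xi,t)^3dt .
\end{equation}
Write $\ell=\ell(\xi)$ and $r=r(\xi)$. We may assume $\ell>\delta(\xi)$, so that $W(\xi,\ell)=2\eps\Lambda$. By \eqref{rxi}, the points with $d(\xi,\lambda)>5r$ contribute at most $(6/5)^2\eps\Lambda$ to $W(\xi,\ell)$. Hence, using \eqref{Vbound},
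$$\frac{\eps\Lambda}2\le\int_{B(\xi,5r)}\frac{d\mu(\lambda)}{(\ell+d(\xi,\lambda))^2}\lesssim\int_\ell^{10r}\frac{\mu(B(\xi,t))}{t^3}\,dt\lesssim\Lambda\int_\ell^{10r}\theta(\xi,t)\frac{dt}t .$$
Lemma \ref{reg}(4) now gives \eqref{ell}. Note also that for $\eta\in\{z,w\}$ and $y\ge s$,
\begin{equation}\label{cube}
\int_0^y\theta(\eta,t)^3dt\le F(\eta,y)\Gamma(\eta)\lesssim\Lambda y^2\,\Gamma(\eta).
\end{equation}
Since $r(z),r(w)\le3s$ and $\Lambda s^2\asymp F(z,s)$, the second term of \eqref{three} is $O(\cR)$ by \eqref{ell}, \eqref{cube} and \eqref{Gamma}.

It remains to bound the integral in \eqref{three}. If $\lambda$ is not central, then $\ell(\lambda)/d^*(w,\lambda)^2\le10/R$. Since $\cT1\le2\eps$, such points contribute $O(1/(\Lambda R))$, which is $O(K^*)$ by Lemma \ref{reg}(2).

Let $\lambda$ be central. Let $q\le q'$ be the two numbers $d^*(z,\lambda)$ and $d^*(w,\lambda)$, and let $\eta\in\{z,w\}$ satisfy $q=d^*(\eta,\lambda)$. Then $s\le2q'$ and $r(\lambda)\le3q'$. For $t\ge q$ we have $\theta(\lambda,t)\lesssim\theta(\eta,2t)$. So \eqref{ell} and \eqref{cube} give
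$$\ell(\lambda)\lesssim\delta(\lambda)+\int_0^q\theta(\lambda,t)^2dt+\Lambda q'^2\,\Gamma(\eta).$$
The last term contributes at most $\Gamma(z)\,\cT1(z)+\Gamma(w)\,\cT1(w)\lesssim\cR$. For $0\le t\le q$, \eqref{Vbound} gives
$$F(z,t+d(z,\lambda))\lesssim\Lambda\,d^*(z,\lambda)^2,\qquad F(w,t+d(w,\lambda))\lesssim\Lambda\,d^*(w,\lambda)^2 .$$
So the first two terms contribute $O(J)$. Together with \eqref{Kstar}, this proves $G(z,w)\lesssim\cR$. \qed

\subsection{Lower estimate}

\subsubsection{Harnack inequalities}
In this subsection, $u$ is any strictly positive continuous function on $\TT$ with $Lu\ge0$. Since $|\varphi_p(x)-\varphi_p(\lambda)|\le2$, we have
\begin{equation}\label{product}
\frac1{|x-\lambda|^2}\ge\frac14P_p(x)P_p(\lambda),\qquad x\in\TT,\quad p,\lambda\in\DD .
\end{equation}

\begin{lem}\label{weak}
For $\xi\in\DD$ and $0\le r\le4$,
$$u(\xi)\gtrsim\frac1{V(\xi,r)}\int\frac{u(\lambda)\,d\mu(\lambda)}{\max(r,d(\xi,\lambda))^2}.$$
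\end{lem}

\begin{proof}
Put $p=\xi_r$ and $M=V(p)^{-1}\int u(\lambda)d(p,\lambda)^{-2}d\mu(\lambda)$. We must show that $u(\xi)\gtrsim M$. Let $\tilde u=\min(u,M/2)$ on $\TT$. Its harmonic extension satisfies $\tilde u\le u$ and $\tilde u\le M/2$.

Let $x\in\TT$ be a point with $u(x)<M/2$. By \eqref{product},
$$L\tilde u(x)=Lu(x)+\int\frac{u(\lambda)-\tilde u(\lambda)}{|x-\lambda|^2}\,d\mu(\lambda)\ge\frac M8(1-|p|^2)V(p)P_p(x).$$
Testing with $S_p$ and using \eqref{gram}, we get $k(p,p)\ge1/((1-|p|^2)V(p))$. So, by \eqref{LG}, the function
$$v=\frac{M}{8k(p,p)}\,G_p$$
satisfies $L\tilde u(x)\ge Lv(x)$. Moreover $v\le M/2$, by Lemma \ref{pick}(1).

Suppose that $\tilde u-v$ has a negative minimum on $\TT$, attained at $x$. Then $u(x)<M/2$, so $L(\tilde u-v)(x)\ge0$. But the definition of $L$ shows that $L(\tilde u-v)(x)<0$ at such a minimum. Hence $u\ge v$ on $\TT$, and so on $\DD$. Finally, $G(\xi,p)\gtrsim k(p,p)$ by Lemma \ref{pick}(2) and Theorem \ref{thmod}.
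\end{proof}

\begin{lem}\label{picone}
For $\xi\in\DD$ and $0<t\le4$,
$$\int_{B(\xi,t)}u\,d\mu\gtrsim\theta(\xi,t)^2F(\xi,t)\,u(\xi_t).$$
\end{lem}

\begin{proof}
We may assume $t\ge\delta(\xi)$, since otherwise the ball is empty. Put $p=\xi_t$ and $\phi=\delta(p)S_p$. Then $|\phi|\le1$, and $\|\phi\|_\mu^2\le\delta(p)V(p)$ by \eqref{gram}. Expanding the square and using \eqref{variance} gives the ground state identity
$$\|\phi\|_\mu^2=\int_\TT\frac{|\phi|^2}u\,Lu\,dm+\iint\frac{|\phi(x)u(\lambda)-\phi(\lambda)u(x)|^2}{u(x)u(\lambda)\,|x-\lambda|^2}\,dm(x)\,d\mu(\lambda).$$
Drop the first term, apply \eqref{product}, and then use
$$\frac{|\phi(x)u(\lambda)-\phi(\lambda)u(x)|^2}{u(x)u(\lambda)}\ge|\phi(\lambda)|^2\frac{u(x)}{u(\lambda)}-2 .$$
Integrating in $x$, we obtain
$$u(p)\int\frac{|\phi|^2P_p}u\,d\mu\le4\|\phi\|_\mu^2+2\int P_p\,d\mu\lesssim\delta(p)V(p).$$
On $B(\xi,t)$ we have $|\phi|^2P_p\asymp1/t$. Hence $u(p)\int_{B(\xi,t)}u^{-1}d\mu\lesssim F(\xi,t)$. The lemma follows from $\mu(B)^2\le\int_Bu\,d\mu\int_Bu^{-1}d\mu$.
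\end{proof}

Define the {\it effective height}
$$h(\xi,r)=\delta(\xi)+\int_0^r\theta(\xi,t)^2dt .$$

\begin{prop}\label{harnack}
Let $\xi\in\DD$.
\begin{enumerate}
\item If $0\le a\le b\le4$ and $V(\xi,a)\le2V(\xi,b)$, then $\displaystyle u(\xi)\gtrsim\int_a^b\theta(\xi,t)^2u(\xi_t)\frac{dt}t$.
\item If $\delta(\xi)\le r\le4$, then $\displaystyle u(\xi)\gtrsim\frac{h(\xi,r)}r\,u(\xi_r)$.
\item $u(\xi)\gtrsim\kappa\,u(0)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas \ref{weak} and \ref{picone},
$$V(\xi,a)u(\xi)\gtrsim\int_a^b\Big(\int_{B(\xi,t)}u\,d\mu\Big)\frac{dt}{t^3}\gtrsim\int_a^b\theta(\xi,t)^2V(\xi,t)u(\xi_t)\frac{dt}t .$$
This proves (1). The same two lemmas, with $r=t=2$, give (3).

For (2), let $a\ge0$ be the least number with $V(\xi,a)\le2V(\xi,r)$. If $a>0$, parts (3) and (4) of Lemma \ref{reg} give
\begin{equation}\label{doubling}
a\lesssim\int_a^r\theta(\xi,t)^2dt .
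\end{equation}
So in all cases $h(\xi,r)\lesssim\delta(\xi)+\int_a^r\theta(\xi,t)^2dt$. The classical Harnack inequality gives $u(\xi_t)\gtrsim(t/r)u(\xi_r)$ for $\delta(\xi)\le t\le r$, and $\theta(\xi,t)=0$ for $t<\delta(\xi)$. Now (2) follows from (1) and from the case $t=\delta(\xi)$ of this inequality.
\end{proof}

\subsubsection{Proof of the lower estimate}
We apply these results to $u=G_w$, which is allowed by \eqref{LG}. Let $\xi\in\DD$ and $d(\xi,w)\le r\le4$. Lemma \ref{pick}(2) and Theorem \ref{thmod} give $u(\xi_r)\gtrsim K(w,r)$. By Proposition \ref{harnack}(2) and Lemma \ref{reg}(2),
\begin{equation}\label{star}
u(\xi)\gtrsim\frac{h(\xi,r)}rK(w,r)\gtrsim\frac{h(\xi,r)}{F(w,r)}.
\end{equation}
From now on, $V,F,K,\theta$ without a base point are taken at $z$, and $d_\lambda=d(z,\lambda)$. By \eqref{star} and Proposition \ref{harnack}(3),
\begin{equation}\label{easy}
\kappa+\frac{h(z,s)}{F(s)}\lesssim u(z).
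\end{equation}

In view of \eqref{RJ}, \eqref{easy} and the symmetry of $G$, it remains to bound by $u(z)$ the part of $J$ where $d_\lambda\le d(w,\lambda)$. On this set $d(w,\lambda)\asymp\max(s,d_\lambda)$. Split the inner integral of $J$ at $t=d_\lambda$, and use $\theta(\lambda,t)\lesssim\theta(2t)$ for $t\ge d_\lambda$. The part in question is then $O(\Gamma(z)+J')$, where
$$J'=\int_{d_\lambda\le d(w,\lambda)}\frac{h(\lambda,d_\lambda)\,d\mu(\lambda)}{F(d_\lambda)F(\max(s,d_\lambda))}.$$
Let
$$a=\min\{t\ge0:V(t)\le2V(s)\},\qquad b=\max\{t\le4:V(t)\ge V(s)/2\}.$$
Then $a\le s\le b$, and $a\lesssim h(z,s)$ by \eqref{doubling}. For $s\le t\le4$ we have $u(z_t)\gtrsim K(t)\gtrsim t/F(t)$. So Proposition \ref{harnack}(1) gives
\begin{equation}\label{middle}
\int_s^b\frac{\theta^2}F\,dt\lesssim u(z).
\end{equation}

We claim that
\begin{equation}\label{tail}
\int_b^\infty\frac{dt}F\lesssim u(z)\qquad\text{if }b<4 .
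\end{equation}
In this case $V(b)=V(s)/2$. By Lemma \ref{reg}(3), (4) and \eqref{middle}, we get $b/F(b)\lesssim u(z)$. Let $\tau=\inf\{t\ge b:\theta(t)\ge1/4\}$. Lemma \ref{reg}(3) gives
$$\int_b^\tau\frac{dt}F\le\frac{2b}{F(b)}\lesssim u(z).$$
If $\tau=\infty$, this is the claim. Otherwise $\theta(\tau)\ge1/4$ by right continuity. If $\tau>2$, this forces $|\mu|\ge1$, so $\int_\tau^\infty dt/F\le1\lesssim\kappa\lesssim u(z)$. If $\tau\le2$, then $\theta\ge1/16$ on $[\tau,2\tau]$, so $h(z,2\tau)\gtrsim\tau$, and \eqref{star} gives $K(\tau)\lesssim u(z)$. This proves \eqref{tail}.

Now split $\Gamma(z)$ at $s$ and $b$. The first two pieces are $O(u(z))$ by \eqref{easy} and \eqref{middle}. The third is $O(u(z))$ by \eqref{tail} if $b<4$, and is $O(\kappa)$ if $b=4$. Thus $\Gamma(z)\lesssim u(z)$.

Finally, split $J'$ into three parts according to the size of $d_\lambda$. We use $h(\lambda,d_\lambda)\le2d_\lambda$, and
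$$\frac{d_\lambda}{F(d_\lambda)^j}\lesssim\int_{d_\lambda}^{2d_\lambda}\frac{dt}{F^j},\qquad j=1,2 .$$
The part $d_\lambda\le a$ is at most a constant times
$$\frac1{F(s)}\int_0^{2a}\theta\,dt\lesssim\frac{h(z,s)}{F(s)}\lesssim u(z).$$
The part $d_\lambda>b$ is empty if $b=4$. Otherwise it is $O(\int_b^\infty\theta\,dt/F)$, and \eqref{tail} applies.

For $a<d_\lambda\le b$, use \eqref{star} with $\xi=\lambda$ and $r=d(w,\lambda)$. It gives $h(\lambda,d_\lambda)/F(\max(s,d_\lambda))\lesssim u(\lambda)$. Moreover $F(d_\lambda)\ge d_\lambda^2V(a)/4$. So this part is at most a constant times
$$\frac1{V(a)}\int\frac{u(\lambda)\,d\mu(\lambda)}{\max(a,d_\lambda)^2},$$
which is $O(u(z))$ by Lemma \ref{weak}. Hence $\cR\lesssim G(z,w)$, and Theorem \ref{thgreen} is proved. \qed

\section{Capacity}

In this section $\mu$ is again an arbitrary finite positive measure on $\overline\DD$.

\subsection*{Proof of Theorem \ref{thcap}}
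Let $\mathcal P$ be the set of real trigonometric polynomials $u$ with $\|u\|_\mu\le1$. We first check that
\begin{equation}\label{capdual}
c_\mu(E)^{-1/2}=\sup_{u\in\mathcal P}\min_Eu .
\end{equation}
If $u$ is a real trigonometric polynomial with $u>1$ on $E$, then $|u|$ competes for $c_\mu(E)$, and $\||u|\|_\mu\le\|u\|_\mu$. Conversely, let $u$ compete for $c_\mu(E)$. Its dilates $u(r\,\cdot)$ have no larger norm and are at least $1-o(1)$ on $E$, uniformly as $r\to1$. Each dilate is the limit of its Fourier sums, both uniformly and in norm. This proves \eqref{capdual}.

The probability measures on $E$ form a weak$^*$ compact convex set. By the minimax theorem,
$$c_\mu(E)^{-1/2}=\inf_\nu N(\nu),\qquad\text{where}\quad N(\nu)=\sup_{u\in\mathcal P}\int u\,d\nu .$$
Dilations map $\mathcal P$ into itself and converge uniformly on each of its elements. Since polynomials are dense, it follows that
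$$N(\nu)^2=\sup_{0\le r<1}\ \sup_{u\in\mathcal P}\Big(\int u(r\zeta)\,d\nu(\zeta)\Big)^2=\sup_{0\le r<1}\iint G(r\zeta,r\zeta')\,d\nu(\zeta)d\nu(\zeta').$$
Put $t=1-r$. By Theorem \ref{thgreen} and \eqref{lift}, the last double integral is comparable to
$$\kappa+\iint\frac{t\,d\nu(\zeta)d\nu(\zeta')}{F(\zeta,t+|\zeta-\zeta'|)}+\int_\DD\Big(\int\frac{d\nu(\zeta)}{F(\zeta,t+d(\zeta,\xi))}\Big)^2d\sigma(\xi).$$
As $t\downarrow0$, the third term increases to the last term of $\cI_\mu(\nu)$. At $t=1$, the first two terms have a sum comparable to $1$. Hence $N(\nu)^2\asymp\cI_\mu(\nu)$. \qed

\subsection*{Remarks}
The following examples illustrate the three terms of Theorem \ref{thgreen}.

\medskip
{\bf(i)} If $\mu=0$, then $F(z,t)=t^2$ and $\sigma=0$. Theorems \ref{thmod} and \ref{thgreen} reduce to the sizes of the Szeg\H o and Poisson kernels. In Theorem \ref{thcap} only the supremum detects $E$, so this term cannot be omitted.

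\medskip
{\bf(ii)} If $\mu=m$, then $F(\zeta,t)\asymp t$ and $\theta(\zeta,t)\asymp1$ for $\zeta\in\TT$ and $t\le1$. Both $|k^\mu(z,w)|$ and $G^\mu(z,w)$ are comparable to $\log(4/|1-z\bar w|)$, and $\cI_\mu$ is comparable to the logarithmic energy for this kernel.

\medskip
{\bf(iii)} If $\mu$ is a point mass of size $\eps\in(0,1]$ at $1$, Theorem \ref{thgreen} gives, uniformly in $\eps$,
$$G^\mu(z,w)\asymp\frac{1-|zw|}{\Phi(z,w)}+\frac{\eps^{3/2}}{(\eps+|1-z|^2)(\eps+|1-w|^2)}.$$
So $G^\mu$ is bounded off the diagonal of $\TT\times\TT$. By Theorem \ref{thmod}, $|k^\mu|$ is not. The two theorems therefore describe different quantities already for a single point mass.

\end{document}
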